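\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title[Hilbert functions on K3 surfaces]{Hilbert functions on K3 surfaces: ideals and finite sets of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hilbert functions of all homogeneous ideals in the coordinate ring of a K3 surface of Picard number one and genus at least three, and those of all finite subschemes of the surface. Each answer is an explicit growth condition of Macaulay type, governed by the Brill-Noether number. We also solve both problems for very general surfaces of degree at least four in $\Pbb^3$.
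\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hilbert functions of homogeneous ideals in a polynomial ring were classified by Macaulay~\cite{Mac27}, and those of finite sets of points in projective space by Geramita, Maroscia, and Roberts~\cite{GMR83}. It is natural to replace projective space by a fixed variety $X\subset\Pbb^r$ and to ask which Hilbert functions occur for ideals in the coordinate ring of $X$, and which occur for points on $X$. Analogues of Macaulay's theorem are known mainly for monomial and toric rings, such as those of Clements and Lindstr\"om~\cite{CL69} and the Veronese rings treated by Gasharov, Murai, and Peeva~\cite{GMP11} (see Caviglia and Kummini~\cite{CK13} for a general framework). For points on surfaces, the smooth quadric was studied by Giuffrida, Maggioni, and Ragusa~\cite{GMR92} and Zappal\`a~\cite{Zap97}, and an effective answer for Veronese surfaces was given by Canino and Carlini~\cite{CC23}. We know of no earlier answer to either question for a surface of non-negative Kodaira dimension. Our aim is to answer both for K3 surfaces of Picard number one.

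Let $R$ be the coordinate ring of a projective surface $S$. Put $s_k=\dim R_k$ and $c_k=s_k-s_{k-1}$, so that $s_k=c_k=0$ for $k<0$. A finite subscheme $Z\subset S$ has Hilbert function $H_Z(k)=\dim (R/I_Z)_k$, and its \emph{$h$-vector} is the sequence $h_k=H_Z(k)-H_Z(k-1)$, $k\geq0$. For the plane, the classical results take the following form.

\begin{thm}\cite{Mac27,GMR83}
Let $S=\Pbb^2$.
\begin{enumerate}
\item Integers $0\leq w_k\leq s_k$ are the dimensions of the graded pieces of an ideal if and only if $w_{k+1}\geq s_j+a+1$ whenever $w_k=s_{j-1}+a$ with $1\leq a\leq c_j$.
\item Integers $0\leq h_k\leq c_k$, almost all zero, form the $h$-vector of a finite set if and only if $h_{k+1}\leq h_k$ whenever $h_k<c_k$.
\end{enumerate}
\end{thm}

Now let $S\subset\Pbb^g$ be a K3 surface of genus $g\geq3$ and degree $e=2g-2$. Then $c_0=1$, $c_1=g$, and $c_k=(2k-1)(g-1)$ for $k\geq2$. For $a\geq1$ set
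\begin{equation}\label{K3functions}
\begin{gathered}
\beta(a)=\min\{g-1,\lfloor g/a\rfloor\},\qquad \theta(a)=a+e-\beta(a),\\
\psi(a)=\begin{cases}e-\beta(a)&\text{if }a\leq g-1,\\ e&\text{if }a\geq g.\end{cases}
\end{gathered}
\end{equation}
Define functions $\Psi$ and $\Phi$ on the non-negative integers by $\Psi(0)=\Phi(0)=0$ and, for $j\geq0$,
\begin{equation}\label{growth}
\begin{aligned}
\Psi(s_{j-1}+a)&=s_j+\theta(a)&&\text{for }1\leq a\leq c_j,\\
\Phi(c_{j-1}+a)&=c_j+\psi(a)&&\text{for }1\leq a\leq c_j-c_{j-1}.
\end{aligned}
\end{equation}

\begin{thm}\label{intro}
Let $S\subset\Pbb^g$ be a complex K3 surface of genus $g\geq3$ whose Picard group is generated by the hyperplane class.
\begin{enumerate}
\item Integers $0\leq w_k\leq s_k$ are the dimensions of the graded pieces of a homogeneous ideal of $R$ if and only if
$$w_{k+1}\geq\Psi(w_k)\qquad\text{for all }k\geq0.$$
\item Integers $0\leq h_k\leq c_k$, almost all zero, form the $h$-vector of a finite subscheme of $S$ if and only if
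$$c_{k+1}-h_{k+1}\geq\Phi(c_k-h_k)\qquad\text{for all }k\geq0.$$
The subscheme can then be chosen reduced.
\end{enumerate}
\end{thm}

The full statement is Theorem~\ref{main}. It weakens the hypothesis on the Picard group, and it also covers very general surfaces of each degree $e\geq4$ in $\Pbb^3$. For example, in genus six the sequence $(1,6,14,19,20,17,12)$ is the $h$-vector of a set of points on $S$, while $(1,6,14,19,20,17,13)$ is not the $h$-vector of any subscheme. The distinction comes from the Brill-Noether inequalities $3\cdot2\leq g<3\cdot3$; see Corollary~\ref{explicit}.

For the proof, we restrict to the generic hyperplane section $\Ccal$, regarded as a curve over the function field of the space of linear forms. Every vector bundle on $\Ccal$ has degree divisible by $e$, which strongly constrains Harder-Narasimhan filtrations. Combining this with Mukai's inequality for stable sheaves on $S$~\cite{Muk84}, we show that every linear series $U\subset H^0(\Ocal_\Ccal(k))$ satisfies
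$$\dim\big(H^0(\Ocal_\Ccal(1))\cdot U\big)\geq\Phi(\dim U).$$
Both growth conditions follow from this inequality. For the converse we split a given sequence into layers, adapting the method of~\cite{GMR83}, and realize each layer on a hyperplane section.

The closest earlier results on K3 surfaces concern a single twist of a sheaf. They include Lazarsfeld's Brill-Noether theorem~\cite{Laz86}, Knutsen's criterion for higher order very ampleness~\cite{Knu01}, and the bound of Feyzbakhsh and Li~\cite[Theorem 1.1]{FL21} for the sections of a semistable bundle on a hyperplane section, proved by wall-crossing. Our Lemma~\ref{LM} is a symmetric variant of the last bound. Its proof applies the convexity idea of~\cite{FL21} to the slope filtration of Lazarsfeld's kernel bundle. The further difficulty here is that the bundles attached to an arbitrary ideal need not be semistable, while the final inequality has to be sharp for every value of $\dim U$.

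Section~2 introduces the generic hyperplane section and recalls some facts on vector bundles. In Section~3 we construct the layers and prove Brill-Noether bounds on $\Ccal$. The growth inequality and the main theorem are proved in Section~4. The numerical verifications are gathered in Section~5.

\subsection*{Notation and convention}
Surfaces are smooth and defined over $\C$, and $H$ is the hyperplane class. Sequences are indexed by $k\geq0$ and extended by zero to negative indices, and $\Delta$ denotes the first difference. For spaces of sections $V$ and $U$, we write $VU$ for the span of all products. We abbreviate Harder-Narasimhan to HN. The slope of a bundle $E$ on a curve is $\mu(E)=\deg E/\rk E$.

\section{Preliminaries}

\subsection{The surfaces and their growth functions}\label{setup}
From now on $S$ is a surface of degree $e$, of one of the following kinds:
\begin{itemize}
\item[(K)] a K3 surface $S\subset\Pbb^g$ of genus $g\geq4$, so $e=2g-2$;
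\item[(P)] a surface $S\subset\Pbb^3$ of degree $e\geq4$.
\end{itemize}
We assume that
\begin{equation}\tag{$*$}
\text{the degree of every curve on $S$ is divisible by $e$.}
\end{equation}
This holds if $\Pic(S)=\Z H$. In particular it holds for very general surfaces in case (P), by the Noether-Lefschetz theorem.

In both cases $H^1(\Ocal_S(k))=0$ and $R_k=H^0(\Ocal_S(k))$ for all $k$ (see~\cite{SD74} for case (K)). If a linear form $\ell$ cuts out the curve $C$, then $(R/\ell R)_k=H^0(\Ocal_C(k))$ has dimension $c_k$. Put $p_k=c_k-c_{k-1}$.

In case (K) we write $d=g-1$. Then $(p_k)=(1,d,e-1,e,e,\ldots)$, and $\psi$ and $\theta$ are given by \eqref{K3functions}. In case (P) we have $p_k=\min\{k+1,e\}$, and for $a\geq1$ we set
$$\psi(a)=\min\{a+1,e\},\qquad \theta(a)=a+p_{j+1}\quad\text{where }c_{j-1}<a\leq c_j.$$
For $e=4$ these functions agree with \eqref{K3functions} for $g=3$, so K3 surfaces of genus three are covered by case (P). In both cases we put $\psi(0)=\theta(0)=0$ and define $\Psi$ and $\Phi$ by \eqref{growth}.

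The following consequences of the definitions will be used freely. The functions $\psi$, $\theta$, $\Phi$, $\Psi$, and $a\mapsto\theta(a)-a$ are non-decreasing. We have $\psi(a)>a$ for $0<a<e$ and $\psi(e)=e$. For $j\geq0$,
$$\psi(p_j)=p_{j+1},\qquad \theta(c_j)=\Phi(c_j)=c_{j+1},\qquad \Psi(s_j)=s_{j+1}.$$

\subsection{The generic hyperplane section}
Let $x_0,\ldots,x_r$ be a basis of $R_1$, and let $F=\C(t_0,\ldots,t_r)$. The form $\sum t_ix_i$ cuts out a smooth, geometrically connected curve $\Ccal\subset S_F$. Sheaves on $\Ccal$, and spaces of their sections, are understood to be defined over $F$. We put $V=H^0(\Ocal_\Ccal(1))$.

\begin{lem}\label{degree}
Every vector bundle on $\Ccal$ has degree divisible by $e$.
\end{lem}
\begin{proof}
The incidence variety $\{\sum t_ix_i=0\}\subset S\times\mathbb{A}^{r+1}$ is a vector bundle over $S$. It is therefore smooth, with Picard group $\Pic(S)$. Its generic fibre over $\mathbb{A}^{r+1}$ is $\Ccal$, so $\Pic(S)\to\Pic(\Ccal)$ is surjective. Now apply $(*)$ to the determinant.
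\end{proof}

The next lemma is a form of the Borel invariance of generic initial ideals; compare Green~\cite{Gre98}.

\begin{lem}\label{gin}
Let $T$ be a standard graded domain over a field of characteristic zero, let $x_0,\ldots,x_r$ be a basis of $T_1$, and let $W\subset T_k$ be a subspace. Adjoin indeterminates $t_0,\ldots,t_r$ to the ground field, denote the extended spaces by $T'$ and $W'$, and put $\ell=\sum t_nx_n$. For $i\geq0$ let $U_i$ be the image of $\{f\in T'_{k-i}\;|\;\ell^if\in W'\}$ in $T'/\ell T'$. Then
$$\dim W=\sum_i\dim U_i,\qquad T_1U_{i+1}\subset U_i,\qquad \dim T_1W\geq\dim W+\dim T_1U_0.$$
\end{lem}
\begin{proof}
The equality comes from filtering $W'$ by the powers of $\ell$. The space $W'$ is preserved by $\partial_n=\partial/\partial t_n$. Thus $\ell^{i+1}f\in W'$ implies
$$\ell^i\big((i+1)x_nf+\ell\,\partial_nf\big)\in W',$$
which gives the inclusion. Finally, $T_1W'$ maps onto $T_1U_0$ with kernel containing $\ell W'$.
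\end{proof}

\subsection{Vector bundles on canonical curves}\label{bundles}
Assume that we are in case (K). By $(*)$ all members of $|H|$ are integral, so a general $C\in|H|$ satisfies the Brill-Noether-Petri theorem~\cite{Laz86}. Together with the existence theorem~\cite[Chapter V]{ACGH85}, this gives the following statement.

\begin{thm}\cite{Laz86}\label{BN}
Let $C\in|H|$ be general and let $a,b\geq1$. Line bundles on $C$ with $h^0=a$ and $h^1=b$ exist if and only if $ab\leq g$, and then they form a family of dimension $g-ab$.
\end{thm}

We say that a bundle $E$ on $\Ccal$ has \emph{type} $(x,y,m)$ if
$$\rk E=x,\qquad h^0(E)=x+y,\qquad \deg E=em.$$
Here $m$ is an integer by Lemma~\ref{degree}, and Riemann-Roch gives
\begin{equation}\label{RR}
h^1(E)=gx+y-em.
\end{equation}
HN filtrations commute with field extensions~\cite[Theorem 1.3.7]{HL10}. In particular, a semistable bundle on $\Ccal$ stays semistable over $\overline F$.

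\begin{lem}\label{standard}
Let $E$ be a nonzero bundle on $\Ccal$ of type $(x,y,m)$.
\begin{enumerate}
\item If $E$ is globally generated, its HN slopes are non-negative. If also $H^0(E^\vee)=0$, they are positive, and then $m=1$ implies that $E$ is semistable.
\item If $E$ is semistable and $\mu(E)>e$, then $h^1(E)=0$.
\item If $E$ is semistable and $0\leq\mu(E)\leq e$, then $y\leq dm$.
\item If $E$ is semistable and $0<\mu(E)<2$, then $x+gy\leq em$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the last HN factor is globally generated, so it is trivial or has positive degree. The assertion for $m=1$ then follows from Lemma~\ref{degree}. Part (2) follows from Serre duality, and (3) is Clifford's theorem for semistable bundles~\cite[Theorem 2.1]{BGN97}.

Part (4) is the bound of~\cite{BGN97,Mer99}, and it has a short proof here. Let $P$ be the kernel of $V\otimes\Ocal_\Ccal\to\omega_\Ccal$. By (1), $P^\vee$ is semistable of slope $2$, so $\Hom(P^\vee,E)=0$. Hence $V\otimes H^0(E)$ injects into $H^0(E\otimes\omega_\Ccal)$. This says that $g(x+y)\leq em+dx$.
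\end{proof}

\section{Brill-Noether theory on $C$ and $\Ccal$}

\subsection{Divisors and ideals on $C$}
Let $C\in|H|$ be a general hyperplane section, over $\C$. In case (K) we write $K$ for its canonical class. The next two propositions provide the layers for our constructions.

\begin{prop}\label{divisors}
Let $0\leq a_k\leq p_k$ be integers, not all zero, with $a_{k+1}\geq\psi(a_k)$ for all $k$. Then there is a reduced effective divisor $D$ on $C$, possibly zero, such that $\Delta h^0(\Ocal_C(k)(-D))=a_k$ for all $k$.
\end{prop}
\begin{proof}
Let $n$ be the first index with $a_n\neq0$. If $n=0$ then $a_k=p_k$ for all $k$, and we take $D=0$. Assume that $n\geq1$.

\vspace*{2mm}
\noindent(K) Suppose that $a_{n+2}<e$. Then $a_{n+1}\leq d$. Since $\psi(1)=d<\psi(2)$, the sequence continues from index $n$ as $1,d,e-1,e,e,\ldots$. A general $D\in|nK|$ has the required property.

Otherwise the sequence continues as $a,e-b,e,e,\ldots$, with $a=a_n$. If $b=0$ then $n\geq2$, because $p_2<e$, and we let $D$ consist of $c_n-a$ general points. If $b\geq1$, the inequality $e-b\geq\psi(a)$ says that $a,b\leq d$ and $ab\leq g$.

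In this last case there is a reduced effective divisor $B$ with $h^0(B)=b$ and $h^1(B)=a$. For $b=1$, take $g-a$ general points. For $b\geq2$, Theorem~\ref{BN} shows that the line bundles with these invariants and a base point depend on at most $g-(a+1)b+1<g-ab$ parameters. So one of them is base point free, and Bertini's theorem applies.

Let $D$ be the sum of $B$ and a general member of $|(n-1)K|$. Then $nK-D\sim K-B$ has $h^0=a$, $h^1=b$, and degree $d+a-b\in[1,e-1]$. Its negative twists have no sections and its positive twists are non-special, which gives the required sequence.

\vspace*{2mm}
\noindent(P) We use the classical construction with points on lines (compare~\cite{GMR83}) and induct on $n$. The sequence $a'_k=\min\{a_{k+1},p_k\}$ satisfies the same hypotheses and begins one step earlier. Let $D'$ realize it. If $a_k\leq p_{k-1}$ for all $k$, add a general line section to $D'$.

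Otherwise let $t$ be the first index with $a_t>p_{t-1}$. Then $1\leq t\leq e-1$, and $a_k=p_k$ for $k\geq t$. Let $D$ be the union of $D'$ and $t$ points of a general line section. A form of degree $k<t$ vanishing on $D$ vanishes on that line, so the first difference in such a degree is $a'_{k-1}=a_k$. Since $a'_k=p_k$ for $k\geq t-1$, the set $D'$ imposes independent conditions on plane curves of degree $t-2$. Hence $D$ imposes independent conditions in degree $t-1$, and the first difference is $p_k$ for $k\geq t$.
\end{proof}

\begin{prop}\label{ideals}
Let $0\leq b_k\leq c_k$ be integers with $b_{k+1}\geq\theta(b_k)$ for all $k$. Then $\bigoplus_kH^0(\Ocal_C(k))$ has a homogeneous ideal $J$ with $\dim J_k=b_k$ for all $k$.
\end{prop}
\begin{proof}
We put $J_k=0$ when $b_k=0$, and we may assume that some $b_k$ is nonzero.

\vspace*{2mm}
\noindent(K) Let $b=b_n$ be the first nonzero term. We construct effective divisors $D_n\geq D_{n+1}\geq\cdots$ with
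$$h^0(kK-D_k)=b_k,\qquad h^0((k+1)K-D_k)=\theta(b_k),$$
and take $J_k=H^0(kK-D_k)$. If $b=1$, choose $D_n\in|nK|$. If $2\leq b\leq g$, Theorem~\ref{BN} gives a divisor $A$ with $h^0(A)=b$ and $h^1(A)=\lfloor g/b\rfloor\geq1$. As $n\geq1$, we can choose $D_n\in|nK-A|$. If $b>g$, let $D_n$ consist of $c_n-b$ general points.

Given $D_k$, we have $\theta(b_k)\leq b_{k+1}\leq c_{k+1}$. Remove points from $D_k$ one at a time, stopping as soon as the remaining divisor $D_{k+1}$ has $h^0((k+1)K-D_{k+1})=b_{k+1}$. If $b_{k+1}>g$, this line bundle is non-special, and the second equality holds for $k+1$. Otherwise $b_{k+1}=g$, $b_k=1$, and $k=n$. Then no point was removed, the line bundle is $K$, and the second equality holds again.

\vspace*{2mm}
\noindent(P) Let $\Gamma=q_1+\cdots+q_e$ be a general line section. For $b=c_{j-1}+a$ with $1\leq a\leq p_j$, put
$$G_b=j\Gamma-(q_1+\cdots+q_{p_j-a}).$$
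Since $p_j-a\leq j$, the subtracted points impose independent conditions in degree $j$, and $h^0(G_b)=b$. The divisors $G_b$ increase with $b$, and they satisfy $G_{c_k}=k\Gamma$ and $G_b+\Gamma=G_{\theta(b)}$. We take $J_k=H^0(G_{b_k})\subset H^0(k\Gamma)$.
\end{proof}

\subsection{Brill-Noether bounds on $\Ccal$}
Throughout this subsection we are in case (K). We begin with the bound that comes from the surface. The function $f$ in its proof is, up to a constant, the function $\Gamma$ of~\cite[Section 2]{FL21}.

\begin{lem}\label{LM}
Let $0\to G^\vee\to N\otimes\Ocal_\Ccal\to E\to0$ be exact, with $N$ a vector space. Suppose that $E$ and $G$ are semistable bundles of ranks $x$ and $y$ and of degree $em$, where $0<m<\min\{x,y\}$. Then
\begin{equation}\label{LMineq}
x+y\leq 2m+(g-2)m^2\Big(\frac1x+\frac1y\Big).
\end{equation}
Moreover, if $x+y\geq gm$ or $m=1$, then $xy\leq gm^2$.
\end{lem}
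\begin{proof}
We extend scalars to $\overline F$, which does not change $\Pic(S)$. Put $n=x+y$, $\alpha=m/y$, and $\gamma=m/x$. The kernel $\Fcal$ of $N\otimes\Ocal_S\to E$ is a vector bundle on $S$ with Mukai vector $(n,-xH,n-em+dx)$, and there is an exact sequence
$$0\to E(-1)\to\Fcal|_\Ccal\to G^\vee\to0.$$
The outer terms are semistable, of slopes $-e(1-\gamma)$ and $-e\alpha$. Let $\Lambda\subset(0,1)$ be the closed interval with endpoints $\alpha$ and $1-\gamma$.

Refine the slope HN filtration of $\Fcal$ to a filtration with torsion free, slope stable factors. Write their Mukai vectors as $(r_i,D_i,\sigma_i)$, and define $\tau_i$ by $D_i\cdot H=-er_i\tau_i$. A saturated subsheaf of $\Fcal$ restricts to a subsheaf of $\Fcal|_\Ccal$, and the same holds for $\Fcal^\vee$. Hence every $\tau_i$ lies in $\Lambda$.

By $(*)$, the number $r_i\tau_i$ is an integer strictly between $0$ and $r_i$. Thus $1/r_i\leq\min\{\tau_i,1-\tau_i\}$. A stable sheaf is simple, so $D_i^2-2r_i\sigma_i\geq-2$ by~\cite{Muk84}. The Hodge index theorem gives $D_i^2\leq er_i^2\tau_i^2$. Therefore
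$$\sigma_i\leq r_if(\tau_i),\qquad\text{where }f(t)=dt^2+\min\{t,1-t\}^2.$$
We have $\sum r_i=x+y$ and $\sum r_i\tau_i=x=y\alpha+x(1-\gamma)$. It follows that every affine function $l$ with $l\geq f$ on $\Lambda$ satisfies
\begin{equation}\label{chord}
n-em+dx\leq y\,l(\alpha)+x\,l(1-\gamma).
\end{equation}

The function $dt^2+t(1-t)$ is convex and bounds $f$ from above on $(0,1)$. Take for $l$ its chord over $\Lambda$ (a constant, if $\Lambda$ is a point). Then
$$y\,l(\alpha)=m+(g-2)\frac{m^2}y,\qquad x\,l(1-\gamma)=dx-em+m+(g-2)\frac{m^2}x,$$
and \eqref{chord} becomes \eqref{LMineq}. If $n\geq gm$ then $n-2m\geq(g-2)n/g$, so \eqref{LMineq} gives $xy\leq gm^2$.

It remains to treat $m=1$ and $n<g$. Put $\xi=\frac12-\alpha\geq0$ and $\eta=\frac12-\gamma\geq0$, and let $l$ be the chord of $f$ itself over $\Lambda=[\frac12-\xi,\frac12+\eta]$. The function $f$ is convex on each side of $\frac12$, so $l\geq f$ on $\Lambda$ if $\xi\eta=0$. Otherwise $x,y\geq3$, whence $g\geq7$ and $\xi+\eta\geq\frac13$. Then
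$$l(\tfrac12)-f(\tfrac12)=\xi\eta\Big(g-\frac2{\xi+\eta}\Big)>0,$$
and again $l\geq f$ on $\Lambda$. Now \eqref{chord} reads $n\leq g/x+g/y$, that is, $xy\leq g$.
\end{proof}

Let $E$ be a globally generated semistable bundle of type $(x,y,m)$ with $m>0$, and put $N=H^0(E)$. Its \emph{dual span} $G$ is defined by
$$0\to G^\vee\to N\otimes\Ocal_\Ccal\to E\to0.$$
It has rank $y$ and degree $em$, and it is generated by the subspace $N^\vee\subset H^0(G)$. Since $H^0(G^\vee)=0$, its HN slopes are positive. We improve this bound by an argument in the style of Butler~\cite{But94}.

\begin{lem}\label{dualspan}
If in addition $\mu(E)\leq e$, then every HN slope of $G$ is at least $2$.
\end{lem}
\begin{proof}
Let $Q$ be the last HN factor of $G$, of type $(x',y',m')$. Let $N'\subset N$ be dual to the image of $N^\vee\to H^0(Q)$. Let $P$ and $E'$ be the kernel and image of $N'\otimes\Ocal_\Ccal\to E$. Then $Q^\vee\subset P\subset G^\vee$. All HN slopes of $G^\vee/Q^\vee$ are negative, so $\deg P\leq-em'$. Using the semistability of $E$, we find
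$$em'\leq\deg E'\leq e\rk E'\leq e(\dim N'-x')\leq ey'.$$
If $\mu(Q)<2$, then Lemma~\ref{standard}(4) gives $x'\leq(e-g)m'<dm'$. This means that $\mu(Q)>2$, a contradiction.
\end{proof}

Put $\lambda=g+1/d$. We call a triple of integers $(x,y,m)$ a \emph{block} if $x,m\geq1$ and
$$x\leq dm,\qquad y\leq dm,\qquad x+y\leq\lambda m,\qquad xy\leq g\ \text{ when }m=1.$$

\begin{prop}\label{block}
The type of a semistable bundle $E$ on $\Ccal$ with $2\leq\mu(E)\leq e$ is a block.
\end{prop}
\begin{proof}
Let $(x,y,m)$ be the type. The first inequality says that $\mu(E)\geq2$, and the second is Lemma~\ref{standard}(3). We prove the other two by induction on $m$, and we may assume that $y>0$.

Suppose first that the subsheaf $E_0$ generated by $H^0(E)$ is proper. Then $\deg E_0<\deg E$ by semistability, and $\deg E_0>0$ because $y>0$. In particular $m\geq2$. The HN factors $E_i$ of $E_0$ have slopes in $[0,\mu(E)]$ and degrees smaller than $em$. We claim that $h^0(E_i)/\rk E_i\leq\lambda\mu(E)/e$. For $\mu(E_i)\geq2$ this follows by induction. For $\mu(E_i)<2$, parts (3) and (4) of Lemma~\ref{standard} give
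$$\frac{h^0(E_i)}{\rk E_i}\leq\frac{g+1}g<\frac\lambda d\leq\frac{\lambda\mu(E)}e.$$
Summing, we get $x+y=h^0(E_0)\leq\lambda m$.

Now suppose that $E$ is globally generated, with dual span $G$. Assume that $G$ is semistable, as it always is when $m=1$. If $\min\{x,y\}\leq m$, both assertions follow from $x,y\leq dm$. Otherwise Lemma~\ref{LM} applies, and gives $xy\leq g$ when $m=1$. It also shows that either $x+y<gm$ or $xy\leq gm^2$. In the latter case, $(dm-x)(dm-y)\geq0$ yields
$$dm(x+y)\leq(d^2+g)m^2=d\lambda m^2.$$

Finally, assume that $G$ is not semistable, so that its HN factors have degrees smaller than $em$. Let $G_+\subset G$ be the part of the HN filtration with slopes greater than $e$, and write $\deg G_+=em_+$. By Lemma~\ref{dualspan} and induction,
$$h^0(G/G_+)\leq\lambda(m-m_+).$$
Put $N_+=H^0(E)^\vee\cap H^0(G_+)$. The image of $N_+\otimes\Ocal_\Ccal\to G_+$ has rank at most $m_+$ and degree at most $em_+$. The kernel is thus a subsheaf of $E^\vee$ of degree at least $-em_+$. As $E^\vee$ is semistable of slope at most $-2$, the kernel has rank at most $dm_+$. Hence $\dim N_+\leq gm_+$, and
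\[x+y\leq\dim N_++h^0(G/G_+)\leq\lambda m.\qedhere\]
\end{proof}

\section{Growth conditions for $\Ccal$ and $S$}

We first bound the growth of an arbitrary linear series on the generic hyperplane section.

\begin{thm}\label{generic}
Let $U\subset H^0(\Ocal_\Ccal(k))$ be an $F$-subspace. Then
$$\dim VU\geq\Phi(\dim U).$$
\end{thm}
\begin{proof}
Put $u=\dim U$ and $u'=\dim VU$. The cases $u=0,1$ are clear, so assume that $u\geq2$. Let $L\subset\Ocal_\Ccal(k)$ be the line bundle generated by $U$.

\vspace*{2mm}
\noindent(K) Define $E$ by $0\to E^\vee\to U\otimes\Ocal_\Ccal\to L\to0$. It is globally generated of rank $u-1$, and $H^0(E^\vee)=0$. Let $(x_i,y_i,m_i)$ be the types of its HN factors, which all have positive slope. The kernel of $V\otimes U\to VU$ is $H^0(E^\vee\otimes\omega_\Ccal)$, so $u'=gu-h^1(E)$. By \eqref{RR},
\begin{equation}\label{sums}
u=1+\sum x_i,\qquad u'\geq g+\sum(em_i-y_i).
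\end{equation}

We rewrite these sums in terms of blocks. A factor with slope in $[2,e]$ gives a block by Proposition~\ref{block}. A factor with slope greater than $e$ has $h^1=0$, so $em_i-y_i=gx_i$. It contributes to \eqref{sums} exactly as $x_i$ copies of the block $(1,d-1,1)$ do.

If no factor has slope less than $2$, put $j=0$. Otherwise let $(x_-,y_-,m_-)$ be the sum of the types of these factors. Together they form a nontrivial globally generated quotient of $E$, so $y_-\geq1$. We have $x_->dm_-$, and $x_-+gy_-\leq em_-$ by Lemma~\ref{standard}(4). It follows that $y_-<m_-$. Put $j=m_--y_-+1\geq2$. Since $c_j=ej-d$, we obtain
\begin{align*}
1+x_-&\leq c_j+(d-1)(y_--1),\\
g+em_--y_-&=c_{j+1}+(e-1)(y_--1).
\end{align*}
The last terms on the right are the contributions of $y_--1$ copies of the block $(d-1,1,1)$.

In all cases we have a list of blocks, with sum $(X,Y,M)$, such that
\begin{equation}\label{reduced}
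u\leq c_j+X,\qquad u'\geq c_{j+1}+eM-Y,\qquad j=0\ \text{ or }\ j\geq2.
\end{equation}
If $M=0$, the theorem follows from $\Phi(c_j)=c_{j+1}$. If $M=1$, then $1\leq X\leq d\leq p_{j+1}$ and $Y\leq\beta(X)$, so $u'\geq c_{j+1}+\psi(X)\geq\Phi(u)$. If $M\geq3$, then since $d\geq3$,
$$u'-u\geq p_{j+1}+(e-\lambda)M\geq d+3\Big(d-1-\frac1d\Big)\geq2e-4,$$
and we conclude by Lemma~\ref{num1}. If $M=2$ and $j\geq2$, then $X,Y\leq e$, so $u\leq c_{j+1}$ and $u'\geq c_{j+2}$, which suffices.

We are left with $M=2$ and $j=0$. Put $a=X-d\leq d$ and $b=Y-1<e$. Since $c_2=g+e-1$, the inequalities \eqref{reduced} become
$$u\leq c_1+a,\qquad u'\geq c_2+e-b.$$
We are done if $a\leq0$. For $a\geq1$, it is enough to show that $b\leq\beta(a)$.

Suppose that the list consists of a single block. Then $E$ is semistable of type $(X,Y,2)$, with $2\leq\mu(E)\leq e$. Let $G$ be its dual span. If $G$ is semistable, then either $b\leq1\leq\beta(a)$, or $X,Y>2$ and Lemma~\ref{LM} applies. In the second case \eqref{LMineq} and Lemma~\ref{num2} give $b\leq\beta(a)$. If $G$ is not semistable, it has two HN factors of degree $e$. Their slopes lie in $[2,e]$ by Lemma~\ref{dualspan}, so their types are blocks. Write these types as $(Y_1,X_1,1)$ and $(Y_2,X_2,1)$. From $\rk G=Y$ and $h^0(G)\geq X+Y$ we get
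\begin{equation}\label{two}
X\leq X_1+X_2,\qquad Y=Y_1+Y_2,\qquad X_i,Y_i\leq d,\qquad X_iY_i\leq g.
\end{equation}

Conditions \eqref{two} also hold if the list consists of two blocks $(X_i,Y_i,1)$. So it remains to deduce $b\leq\beta(a)$ from \eqref{two}. Say $X_1\geq X_2$, and note that $X_1+X_2\geq g$ and $X_2\geq a$. If $X_1>g/2$, then $Y_1\leq1$, and $b\leq Y_2\leq\beta(X_2)\leq\beta(a)$. Otherwise $X_1=X_2=g/2$. Then $a=1$ and $Y_i\leq2$, so $b\leq3\leq\beta(1)$.

\vspace*{2mm}
\noindent(P) Put $\delta=u'-u$. If $c_{j-1}<u\leq c_j$, then $\Phi(u)-u\leq p_j+1$. We may therefore assume that $\delta\leq e$, and we are done if $u\leq\binom\delta2=c_{\delta-2}$.

Apply Lemma~\ref{gin} to $U$ and the coordinate ring of the plane curve $\Ccal$. Over the extended ground field $F'$, the generic linear form $\ell$ cuts out a scheme $\Gamma$ of degree $e$ on a line. It is integral, being the generic fibre of an integral incidence variety. Thus $\Gamma$ is the spectrum of a field $F'(z)$, where $z=\ell''/\ell'$ is a coordinate on that line.

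Dividing by powers of $\ell'$, we regard the spaces $U_i$ of Lemma~\ref{gin} as subspaces of $F'(z)$. They satisfy $U_{i+1}+zU_{i+1}\subset U_i$ and $\delta\geq\dim(U_0+zU_0)$. No proper nonzero subspace of $F'(z)$ is stable under multiplication by $z$. So if $\dim U_0<e$, then $\dim U_0\leq\delta-1$ and the dimensions of the $U_i$ decrease strictly until they vanish. Hence $u\leq\binom\delta2$.

Suppose that $\dim U_0=e$, so $\delta=e$. Work over $F'$ and put $P=\langle\ell,\ell'\rangle$. The space $PU$ contains $\ell U$ and maps onto $H^0(\Ocal_\Gamma(k+1))$. Counting dimensions gives $VU=PU$, and hence $V^nU=P^nU$ for all $n$. The differences $\dim P^{n+1}U-\dim P^nU$ are at least $e$, by restriction to $\Gamma$. They are also non-increasing, because $\ell P^nU\cap\ell'P^nU$ contains $\ell\ell'P^{n-1}U$. Thus $\dim V^nU=u+ne$.

For large $n$ we have $V^nU=H^0(L(n))$, so $u=\chi(L)$. Lemma~\ref{degree} now gives $u\equiv\chi(\Ocal_\Ccal)\pmod e$. Since $c_j=\chi(\Ocal_\Ccal)+je$ for $j\geq e-2$, either $u\leq c_{e-2}=\binom\delta2$, or $u=c_j$ for some $j\geq e-1$. In the latter case $u'=u+e=\Phi(u)$.
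\end{proof}

We can now give both classifications.

\begin{thm}\label{main}
Let $S$ be a K3 surface of genus $g\geq3$ in $\Pbb^g$, or a smooth surface of degree at least four in $\Pbb^3$. Assume that the degree of every curve on $S$ is divisible by the degree of $S$. Let $\Psi$ and $\Phi$ be as in Section~\ref{setup}.
\begin{enumerate}
\item A sequence of integers $(w_k)$ equals $(\dim I_k)$ for some homogeneous ideal $I\subset R$ if and only if $0\leq w_k\leq s_k$ and $w_{k+1}\geq\Psi(w_k)$ for all $k$.
\item For a sequence of integers $(u_k)$, the following are equivalent:
\begin{itemize}
\item $(c_k-u_k)$ is the $h$-vector of a finite subscheme of $S$;
\item $(c_k-u_k)$ is the $h$-vector of a reduced finite subscheme of $S$;
\item $0\leq u_k\leq c_k$ and $u_{k+1}\geq\Phi(u_k)$ for all $k$, and $u_k=c_k$ for $k\gg0$.
\end{itemize}
\end{enumerate}
The unit ideal and the empty subscheme are allowed.
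\end{thm}
\begin{proof}
\noindent(1) For necessity, let $W\subset R_k$ have dimension $s_{j-1}+a$ with $1\leq a\leq c_j$. We must show that $\dim R_1W\geq s_j+\theta(a)$. Let $v_i$ be the dimensions of the spaces $U_i\subset H^0(\Ocal_\Ccal(k-i))$ of Lemma~\ref{gin}. By that lemma and Theorem~\ref{generic},
$$\sum v_i=s_{j-1}+a,\qquad v_i\geq\Phi(v_{i+1}),\qquad \dim R_1W\geq s_{j-1}+a+\Phi(v_0).$$
It suffices to prove that $\Phi(v_0)\geq c_j+\theta(a)-a$. This holds if $v_0\geq c_j$, because $\theta(a)-a\leq\theta(c_j)-c_j=p_{j+1}$.

If $v_0<c_j$, then $v_i\leq c_{j-i}$ for all $i$, by induction on $i$. Put $a_i=\max\{v_i-c_{j-i-1},0\}$. Then $a_i\leq p_{j-i}$, $\sum a_i\geq a$, and $a_i\geq\psi(a_{i+1})$. In particular $a_0>0$. By Lemma~\ref{num3},
$$\Phi(v_0)=c_j+\psi(a_0)\geq c_j+\theta(a)-a.$$

For sufficiency, choose a general linear form $\ell\in R_1$. For $i,k\geq0$ put
$$b^{(i)}_k=\min\big\{c_k,\ \max\{w_{k+i}-s_{k-1},0\}\big\}.$$
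The growth condition implies that $b^{(i)}_{k+1}\geq\theta(b^{(i)}_k)$. By Proposition~\ref{ideals}, there are ideals $J^{(i)}\subset R/\ell R$ with $\dim J^{(i)}_k=b^{(i)}_k$. Let $\widetilde J^{(i)}\subset R$ be their preimages.

If $w_n=0$, put $I_n=0$. Otherwise write $w_n=s_{k-1}+a$ with $0\leq k\leq n$ and $1\leq a\leq c_k$. Set $i(n)=n-k$ and
$$I_n=\ell^{i(n)}\,\widetilde J^{(i(n))}_k.$$
Then $\dim I_n=w_n$. As $w_{n+1}>s_k$, we have $i(n+1)\leq i(n)$. If equality holds, then $R_1I_n\subset I_{n+1}$ because $\widetilde J^{(i(n))}$ is an ideal. If not, $I_{n+1}$ contains every form of degree $n+1$ divisible by $\ell^{i(n)}$, and the same inclusion holds. Thus $\bigoplus I_n$ is the required ideal.

\vspace*{2mm}
\noindent(2) Let $Z\subset S$ be a finite subscheme with $h$-vector $(c_k-u_k)$, so $u_k=\Delta h^0(\Ical_Z(k))$. The generic hyperplane misses $Z$. Hence the image $U_k$ of $H^0(\Ical_Z(k))\otimes F$ in $H^0(\Ocal_\Ccal(k))$ has dimension $u_k$. Since $VU_k\subset U_{k+1}$, Theorem~\ref{generic} gives $u_{k+1}\geq\Phi(u_k)$. The other conditions are clear.

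Conversely, let $(u_k)$ satisfy the numerical conditions. We construct a reduced $Z$ by induction on the least $n$ with $u_n=c_n$. If $n=0$, take $Z=\emptyset$. Otherwise put
$$u'_k=\min\{u_{k+1},c_k\},\qquad a_k=u_k-u'_{k-1}=\max\{u_k-c_{k-1},0\}.$$
The sequence $(u'_k)$ satisfies the same conditions, and $u'_{n-1}=c_{n-1}$. It is therefore realized by a reduced finite scheme $Z'$. The sequence $(a_k)$ satisfies the hypotheses of Proposition~\ref{divisors}. It is realized by a reduced divisor $D$ on a general $C\in|H|$, and we may take $C$ disjoint from $Z'$. For $Z=Z'\cup D$ there are exact sequences
$$0\to\Ical_{Z'}(k-1)\to\Ical_Z(k)\to\Ocal_C(k)(-D)\to0.$$

Suppose that $H^0(\Ocal_C(k)(-D))\neq0$. Since $(a_i)$ is non-decreasing, we have $a_i>0$, and hence $u'_{i-1}=c_{i-1}$, for all $i\geq k$. So the Hilbert function of $Z'$ has reached its final value in degree $k-1$, and $H^1(\Ical_{Z'}(k-1))=0$. The sequence is thus exact on global sections for every $k$, and $\Delta h^0(\Ical_Z(k))=u'_{k-1}+a_k=u_k$.
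\end{proof}

\begin{rem}
Hypothesis $(*)$ is also necessary for part (2). Suppose that $S$ contains an integral curve $Y$ whose degree is not divisible by $e$. Intersect $Y$ with a general hypersurface of large degree. The resulting $h$-vector equals $\deg Y$ over an arbitrarily long range. For large $k$ in this range we have $u_k=c_j+a$ and $u_{k+1}=c_{j+1}+a$ with $0<a<e$, so $u_{k+1}<\Phi(u_k)$.
\end{rem}

Away from the initial degrees, the condition on $h$-vectors is the Brill-Noether inequality, read modulo $e$.

\begin{cor}\label{explicit}
Let $S$ be a K3 surface as in Theorem~\ref{main}. Fix integers with $1\leq m\leq k-2$, $1\leq a<e$, and $b\geq1$. There is a finite subscheme of $S$ with
$$h_k=me-a,\qquad h_{k+1}=(m-1)e+b$$
if and only if $a,b\leq g-1$ and $ab\leq g$.
\end{cor}
\begin{proof}
The two equalities say that $u_k=c_{k-m}+a$ and $u_{k+1}=c_{k-m+1}+e-b$. The inequality $u_{k+1}\geq\Phi(u_k)$ becomes $e-b\geq\psi(a)$, which is the stated condition. When it holds, put $u_i=0$ for $i<k$ and $u_i=c_i$ for $i>k+1$, and apply Theorem~\ref{main}(2).
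\end{proof}

Part (1) extends to the embeddings given by multiples of $H$.

\begin{cor}
Let $S$ be as in Theorem~\ref{main} and let $n\geq1$. Integers $0\leq w_k\leq s_{nk}$ are the dimensions of the graded pieces of an ideal of $\bigoplus_kH^0(\Ocal_S(nk))$ if and only if $w_{k+1}\geq\Psi^{\circ n}(w_k)$ for all $k$.
\end{cor}
\begin{proof}
For necessity, apply Theorem~\ref{main}(1) to the ideal of $R$ generated by one graded piece. For sufficiency, apply it to the sequence whose term of index $nk+i$ is $\Psi^{\circ i}(w_k)$ for $0\leq i<n$, and keep the degrees divisible by $n$.
\end{proof}

\section{Appendix}
This section proves the three numerical lemmas quoted in Section~4.

\subsection{An upper bound for $\Phi$}
\begin{lem}\label{num1}
In case (K), we have $\Phi(u)\leq u+2e-4$ for all $u\geq1$.
\end{lem}
\begin{proof}
For $u=c_{j-1}+a$ with $1\leq a\leq p_j$, we have $\Phi(u)-u=p_j+\psi(a)-a$. So it suffices to check that $\psi(a)-a\leq e-4$. This is clear for $a\geq4$. For $a\leq3$ it follows from $\beta(1)\geq3$, $\beta(2)\geq2$, and $\beta(3)\geq1$, which hold because $g\geq4$.
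\end{proof}

\subsection{Bundles of degree $2e$}
\begin{lem}\label{num2}
In case (K), let $1\leq a\leq d$ and $b\geq2$ be integers. If $x=d+a$ and $y=b+1$ satisfy \eqref{LMineq} with $m=2$, then $b\leq\beta(a)$.
\end{lem}
\begin{proof}
The hypothesis says that $q(x,y)\leq0$, where
$$q(x,y)=x+y-4-4(g-2)\Big(\frac1x+\frac1y\Big).$$
This function is increasing in both variables for $x,y>0$. Suppose that $b>\beta(a)$. If $b=2$ or $b=3$, then $b\leq d$, so $ab\geq g+1$. This gives $x\geq(3g-1)/2$ or $x\geq(4g-2)/3$, respectively. If $b\geq4$, then $x\geq g$ and $y\geq5$. However,
\begin{align*}
q\Big(\frac{3g-1}2,3\Big)&=\frac{3g^2-28g+89}{6(3g-1)},\\
q\Big(\frac{4g-2}3,4\Big)&=\frac{2g^2-11g+32}{3(2g-1)},\\
q(g,5)&=\frac{g^2-7g+40}{5g}.
\end{align*}
Each numerator has negative discriminant, so all three values are positive. This is a contradiction.
\end{proof}

\subsection{Comparison of $\psi$ and $\theta$}
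\begin{lem}\label{num3}
Let $0\leq a_i\leq e$ be integers, almost all zero, with $a_i\geq\psi(a_{i+1})$ for all $i\geq0$. If $1\leq a\leq\sum a_i$, then $\theta(a)-a\leq\psi(a_0)$.
\end{lem}
\begin{proof}
Since $\theta(a)-a\leq e$, we may assume that $\psi(a_0)<e$.

In case (K), this means that $a_0\leq d$. If $a_0<d=\psi(1)$, then $a_i=0$ for $i\geq1$. Thus $a\leq a_0$, and $\theta(a)-a=\psi(a)\leq\psi(a_0)$. If $a_0=d<\psi(2)$, then $a_1\leq1$ and $a_i=0$ for $i\geq2$. Thus $a\leq g$, and $\theta(a)-a\leq e-1=\psi(d)$.

In case (P), we have $a_0\leq e-2$, and the $a_i$ decrease strictly until they vanish. Hence $a\leq\binom{a_0+1}2=c_{a_0-1}$, and $\theta(a)-a\leq p_{a_0}=\psi(a_0)$.
\end{proof}

\end{document}
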